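\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Rr}{\mathbb{R}}

\title[Energy conservation on domains with boundary]{A short proof of Onsager's energy conservation theorem on domains with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Drivas and Nguyen. It states that a weak Euler solution on a bounded $C^2$ domain conserves kinetic energy if the velocity lies in $L^3(0,T;B_3^{1/3,c_0})$ away from the wall, the velocity and pressure are bounded near the wall, and the normal velocity tends to zero there. We do not coarse-grain the equations. We test them against a single field, obtained from the velocity by cutting off, mollifying and cutting off again. The bulk flux is then an exact cubic expression in increments. The proof needs no Reynolds stress, commutator estimate, interior pressure estimate or mollification in time, and it gives the energy equality at every instant.
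\end{abstract}

\maketitle

Onsager \cite{O49} asserted in 1949 that an ideal incompressible fluid can lose kinetic energy only if its velocity has at most one third of a derivative. In the absence of walls, conservation above this threshold was established in \cite{E94,CET94,DR00} and extended to a critical Besov class in \cite{CCFS08}. Non-conservative solutions below the threshold were constructed in \cite{I18,BDSV19}.

A solid wall offers a second place where energy might be lost. Robinson, Rodrigo and Skipper \cite{RRS16} treated a flat wall, and Bardos and Titi \cite{BT18} treated bounded domains for velocities that are H\"older continuous up to the boundary. Such uniform regularity is not expected to survive the formation of a boundary layer. Drivas and Nguyen \cite{DN18}, and independently Bardos, Titi and Wiedemann \cite{BTW19}, showed that a third of a derivative is needed only in the interior, as long as the normal flux is controlled at the wall. The purpose of this note is to prove the theorem of \cite{DN18}, at its critical exponent, by a more direct argument.

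Let $\Omega\subset\Rr^N$, $N\ge2$, be a bounded domain with $C^2$ boundary and outward unit normal $\hat n$. We consider the Euler equations
\be\label{euler}
\partial_tu+\nabla\cdot(u\otimes u)+\nabla p=0,\qquad \nabla\cdot u=0\quad\text{in }\Omega\times(0,T),\qquad u\cdot\hat n=0\quad\text{on }\partial\Omega\times(0,T).
\ee
Write $H(\Omega)$ for the $L^2$ closure of the divergence-free fields in $C_c^\infty(\Omega;\Rr^N)$. A pair $(u,p)$ is a \emph{weak solution} of \eqref{euler} if $u:[0,T)\to H(\Omega)$ is weakly continuous, $p\in L^1_{loc}(\Omega\times(0,T))$, and
\be\label{weak}
\int_0^T\!\!\int_\Omega\big(u\cdot\partial_t\Psi+u\otimes u:\nabla\Psi+p\,\nabla\cdot\Psi\big)\,dx\,dt=0\qquad\text{for all }\Psi\in C_c^\infty(\Omega\times(0,T);\Rr^N).
\ee
Interior regularity is measured by the increments $\delta_ru(x)=u(x+r)-u(x)$. For an open set $U\Subset\Omega$, the notation $u\in L^3(0,T;B_3^{1/3,c_0}(U))$ means that $u\in L^3(U\times(0,T))$ and
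\be\label{besov}
\omega_U(r):=\|\delta_ru\|_{L^3((U\cap(U-r))\times(0,T))}=o(|r|^{1/3})\qquad\text{as }r\to0.
\ee
Near the wall we use the distance $d(x)=\operatorname{dist}(x,\partial\Omega)$ and the strips $\Omega_h=\{x\in\Omega:d(x)<h\}$. The following facts about $C^2$ domains are standard (see \cite[\S14.6]{GT}). For small $h$, each $x\in\Omega_h$ has a unique nearest point $\pi(x)\in\partial\Omega$, and
\be\label{geom}
\nabla d=-\hat n\circ\pi\quad\text{in }\Omega_h,\qquad\qquad |\Omega_h|\le C_\Omega h.
\ee

\begin{thm}[Drivas--Nguyen {\cite[Theorem 1]{DN18}}]\label{thm}
Suppose that a weak solution $(u,p)$ of \eqref{euler} has the following three properties.
\begin{itemize}
\item In the interior,
\be\label{H1}
u\in L^3(0,T;B_3^{1/3,c_0}(U))\qquad\text{for every open }U\Subset\Omega.
\ee
\item There is an $\ve>0$ such that
\be\label{H2}
u\in L^3(0,T;L^\infty(\Omega_\ve)),\qquad p\in L^{3/2}(0,T;L^\infty(\Omega_\ve)).
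\ee
\item The normal velocity vanishes at the wall, in the sense that
\be\label{H3}
m_h:=\|u\cdot(\hat n\circ\pi)\|_{L^3(0,T;L^\infty(\Omega_h))}\to0\qquad\text{as }h\to0.
\ee
\end{itemize}
Then $\|u(t)\|_{L^2(\Omega)}=\|u(0)\|_{L^2(\Omega)}$ for every $t\in[0,T)$.
\end{thm}

\begin{rem}
The shortest earlier argument we know is that of Q.-H.~Nguyen and P.-T.~Nguyen \cite{NN19}, written for Besov exponents above $1/3$. Like \cite{DN18}, it mollifies the equations, introduces the Reynolds stress and its Constantin--E--Titi decomposition \cite{CET94}, and derives a pointwise balance for the mollified energy. The stress is then estimated twice, once against the mollified gradient and once near the wall. The balance is localized by integrating over the sets $\{d>h\}$ and averaging in $h$ with the coarea formula. Both papers compute as though $u$ were differentiable in time and refer elsewhere for the justification. The proof below has none of these steps. Its ingredients are one test field, one algebraic identity, and one application of H\"older's inequality for each of the two limits. The time dependence is treated in full.
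\end{rem}

\begin{rem}
Another route is to establish the local energy equality in the sense of distributions and localize it afterwards \cite{BTW19,BGSTW19,DI24}. This requires integrability of $pu$ throughout the interior, which is not among the hypotheses of Theorem \ref{thm} and has to be supplied by an elliptic estimate, as in \cite{BTW19}. By itself it also determines the energy only for almost every time. In our proof the pressure enters only through its values in $\Omega_\ve$.
\end{rem}

\begin{rem}
Up to and including identity \eqref{local}, the proof uses only \eqref{H1}, $u\in L^3(\Omega\times(0,T))$ and $p\in L^{3/2}(\Omega_\ve\times(0,T))$. It uses no regularity of $\partial\Omega$. Under these assumptions, energy is therefore conserved on any bounded open set for which
\[
\liminf_{h\to0}\frac1h\int_0^T\!\!\int_{\{h<d<2h\}}\Big|\Big(\frac12|u|^2+p\Big)u\cdot\nabla d\Big|\,dx\,dt=0 .
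\]
This type of flux condition comes from \cite{BTW19}. On a $C^2$ domain it follows from the averaged conditions of \cite{NN19}.
\end{rem}

The strategy is to leave the equations as they are and to test them against
\[
\varphi\,G_\ell*(\varphi u),
\]
where $\varphi$ is a cutoff at distance $h$ from the wall and $G_\ell$ is an even mollifier. This field is a symmetric linear function of $u$, so the time derivative integrates exactly. Its divergence is supported near the wall, so the interior pressure drops out. In the convective term the cutoff is absorbed into $\varphi u$, which leaves a quadratic form on $\Rr^N$ whose kernel is symmetric and annihilates constants. Such a form depends only on increments.

The individual devices have precedents, and our contribution is the way they are combined. Writing the flux as a cubic in increments is due to Duchon and Robert \cite{DR00}, and was used for a flat wall in \cite{RRS16}. The cutoff built from $d$ goes back to \cite{BT18}, and the order of limits, $\ell\to0$ before $h\to0$, to \cite{DN18,BTW19}. Cutting off before smoothing appears in Huynh's work on manifolds with boundary \cite{H20}, where the smoothing is a Hodge heat flow and is followed by a commutator estimate. The partition argument in time is the usual proof of the product rule.

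The proof of Theorem \ref{thm} occupies \S\ref{sec:proof}. The vanishing viscosity results of \cite{DN18} are not revisited here.

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Fix $t\in(0,T)$ and extend $u$ and $d$ by zero outside $\Omega$. By the definition of $H(\Omega)$ we have $\nabla\cdot u=0$ on all of $\Rr^N$, and by \eqref{H1} and \eqref{H2} we have $u\in L^3(\Rr^N\times(0,T))$. Let $G\in C_c^\infty(B_1(0))$ be even with $\int G=1$, and put $G_\ell=\ell^{-N}G(\cdot/\ell)$. For $0<2\ell<h<\ve/3$ define
\[
\varphi=\min\{1,(d/h-1)_+\},\qquad v=\varphi u,\qquad w=G_\ell*v .
\]
The cutoff $\varphi$ is $h^{-1}$-Lipschitz. It equals $0$ where $d\le h$ and $1$ where $d\ge2h$. Since $\nabla\cdot v=u\cdot\nabla\varphi$,
\be\label{div}
\nabla\cdot(\varphi w)=w\cdot\nabla\varphi+\varphi\,G_\ell*(u\cdot\nabla\varphi),
\ee
and this function vanishes outside $\Omega_\ve$.

We first test the equations against $\varphi w$ frozen at a time $s\in[0,t]$. Lipschitz fields with compact support in $\Omega$ are admissible, as one sees by mollifying them. So \eqref{weak} and weak continuity give, for $0\le t_1\le t_2\le t$,
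\[
\int\big(u(t_2)-u(t_1)\big)\cdot\varphi w(s)\,dx=\int_{t_1}^{t_2}g(\tau,s)\,d\tau,
\]
where
\[
g(\tau,s)=\int (u\otimes u)(\tau):\nabla(\varphi w(s))\,dx+\int_{\Omega_\ve}p(\tau)\,\nabla\cdot(\varphi w(s))\,dx .
\]
For a.e.\ $\tau$, the number $g(\tau,s)$ is a linear functional of $u(s)\in L^2$, with norm at most $C_{\ell,h}\big(\|u(\tau)\|_{L^2}^2+\|p(\tau)\|_{L^1(\Omega_\ve)}\big)$. As $u$ is weakly continuous, and hence bounded in $L^2$ on $[0,t]$, the function $g$ is continuous in $s$ and dominated by an integrable function of $\tau\in(0,t)$. Because $G$ is even,
\[
\Big[\int v\cdot w\,dx\Big]_{t_1}^{t_2}=\int\big(u(t_2)-u(t_1)\big)\cdot\varphi\big(w(t_1)+w(t_2)\big)\,dx=\int_{t_1}^{t_2}\big(g(\tau,t_1)+g(\tau,t_2)\big)\,d\tau .
\]
Sum this over a partition of $[0,t]$ and let the mesh tend to zero. By dominated convergence the right side tends to $2\int_0^tg(\tau,\tau)\,d\tau$. Expanding $\nabla(\varphi w)$, we arrive at the balance
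\be\label{balance}
\frac12\Big[\int v\cdot w\,dx\Big]_0^t=\int_0^t(\Pi_\ell+B_\ell)\,d\tau,
\ee
with a bulk term and a boundary term given by
\[
\Pi_\ell=\int v\cdot(u\cdot\nabla)w\,dx,\qquad B_\ell=\int_{\Omega_\ve}\big((u\cdot\nabla\varphi)\,u\cdot w+p\,\nabla\cdot(\varphi w)\big)\,dx .
\]

\subsection{Estimate for the bulk term $\Pi_\ell$}
Work at a time when $u\in L^3(\Rr^N)$, and let
\[
k(x,y)=\big(u(x)-u(y)\big)\cdot\nabla G_\ell(x-y).
\]
This kernel is symmetric because $\nabla G_\ell$ is odd. Also $\int k(x,y)\,dy=-\nabla\cdot(G_\ell*u)(x)=0$, so $k$ integrates to zero against both $|v(x)|^2$ and $|v(y)|^2$. Symmetrizing in $x$ and $y$ and completing the square therefore gives
\begin{align}
\Pi_\ell&=\iint \big(u(x)\cdot\nabla G_\ell(x-y)\big)\,v(x)\cdot v(y)\,dx\,dy=\frac12\iint k(x,y)\,v(x)\cdot v(y)\,dx\,dy\notag\\
&=-\frac14\iint k(x,y)\,|v(x)-v(y)|^2\,dx\,dy=-\frac14\int\nabla G_\ell(r)\cdot\Big(\int\delta_ru\,|\delta_rv|^2\,dx\Big)dr.\label{cubic}
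\end{align}
For $|r|<h/2$, the increment $\delta_rv(x)$ vanishes unless $x$ and $x+r$ both lie in $U=\{d>h/2\}\Subset\Omega$. Moreover $|\delta_rv|\le|\delta_ru|+h^{-1}|r||u|$. By H\"older's inequality and \eqref{besov},
\[
\int_0^T\!\!\int|\delta_ru||\delta_rv|^2\,dx\,d\tau\le\omega_U(r)\Big(\omega_U(r)+\frac{|r|}h\|u\|_{L^3(\Rr^N\times(0,T))}\Big)^2=o(|r|).
\]
The kernel $\nabla G_\ell$ is supported in $\{|r|<\ell\}$, and $\int|r||\nabla G_\ell(r)|\,dr$ does not depend on $\ell$. Hence \eqref{cubic} shows that, for fixed $h$,
\be\label{bulk}
\lim_{\ell\to0}\int_0^t|\Pi_\ell|\,d\tau=0 .
\ee

\subsection{Limit of the boundary term $B_\ell$}
Keep $h$ fixed and let $\ell\to0$. Then $w\to\varphi u$ in $L^3(\Rr^N\times(0,T))$, and by \eqref{div} also $\nabla\cdot(\varphi w)\to2\varphi\,u\cdot\nabla\varphi$ in that space. Their coefficients in $B_\ell$, namely $(u\cdot\nabla\varphi)u$ and $p$, belong to $L^{3/2}(\Omega_\ve\times(0,T))$, so we may pass to the limit in $\int_0^tB_\ell\,d\tau$. At each of the times $0$ and $t$ we also have $w\to v$ in $L^2$. Together with \eqref{bulk}, the balance \eqref{balance} becomes
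\be\label{local}
\frac12\Big[\int_\Omega\varphi^2|u|^2\,dx\Big]_0^t=\int_0^t\!\!\int_{\Omega_\ve}\big(|u|^2+2p\big)\,\varphi\,u\cdot\nabla\varphi\,dx\,d\tau .
\ee

\subsection{Convergence of the localized energy}
Now let $h\to0$. Since $0\le\varphi\le1$ and $\varphi\to1$ pointwise in $\Omega$, the left side of \eqref{local} tends to $\frac12\|u(t)\|_{L^2}^2-\frac12\|u(0)\|_{L^2}^2$. By \eqref{geom}, the function $\varphi\,u\cdot\nabla\varphi$ is bounded by $h^{-1}|u\cdot(\hat n\circ\pi)|$ and vanishes outside $\Omega_{2h}$, a set of measure at most $2C_\Omega h$. H\"older's inequality in time thus bounds the absolute value of the right side of \eqref{local} by
\[
2C_\Omega\Big(\|u\|_{L^3(0,T;L^\infty(\Omega_\ve))}^2+2\|p\|_{L^{3/2}(0,T;L^\infty(\Omega_\ve))}\Big)\,m_{2h}.
\]
This tends to zero by \eqref{H2} and \eqref{H3}. Therefore $\|u(t)\|_{L^2}=\|u(0)\|_{L^2}$. \qed

\end{document}
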